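\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\VV}{\mathcal V}
\newcommand{\Sen}{\mathfrak S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gw}{gw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Top}{top}

\title{The size of tiny data:\\ Sharp dimensionality reduction and coresets for\\ low-dimensional shapes and projective clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldman, Schmidt and Sohler showed that about $8j/\eps^2$ singular vectors and one additive constant preserve, up to a factor $1\pm\eps$, the sum of squared distances from a point set to every shape in a $j$-dimensional subspace. We show that $\lceil j/\eps^2\rceil-j$ dimensions suffice, and that no method does with fewer than $(j-1)/\eps^2-(j-1)$. If prescribed assignments are to be preserved as well, our bound is exact, and the singular value decomposition is optimal on every input.

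We then strengthen the theorem from a bound on the dimension to a bound on the number of points. Every family of such shapes with finite VC-dimension has coresets of size $O(j^2/\eps^2)$ plus a term that does not depend on $\eps$. For clustering $n$ integer points of norm at most $M$ with $k$ affine $j$-subspaces, the size is $O(k(j+1)\log k/\eps^2)+(\log Mn)^{h(j,k)}$. In earlier bounds the polylogarithmic term was multiplied by a power of $1/\eps$. Both leading terms are optimal up to an absolute constant, even for coresets with arbitrary points and an additive constant.
\end{abstract}

\section{Introduction}

Large data sets are often analyzed by fitting an object of small dimension to them: a few centers, a subspace, or a union of subspaces. The records may have a huge number of features, but each candidate solution occupies only a few directions. One would like to compress such data once, so that all candidates can be evaluated afterwards. The summary should be small in two respects, its dimension and its number of points.

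The main theorem of Feldman, Schmidt and Sohler \cite[Theorem 22]{FSS} deals with the dimension. It projects the input on $O(j/\eps^2)$ singular vectors and charges the discarded part to a constant. The result is valid for all shapes that fit into a $j$-dimensional subspace, however complicated they are. To reduce the number of points, one runs a known coreset construction on the projection. In this second step, the complexity of the shapes is multiplied by the dimension $j/\eps^2$ and by another $1/\eps^2$ for sampling.

In this paper we improve both steps. For the dimension we find the sharp bound, and we show that essentially the same bound can be maintained under any number of merges. For the number of points we show that the product can be replaced by a sum. The price of accuracy is $O(j^2/\eps^2)$ points, whatever the family of shapes. The complexity of the family is paid for only once, by a term that is independent of $\eps$. For $k$-means, $k$-line means and projective clustering we determine the coefficient of $1/\eps^2$ up to an absolute constant.

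Section~\ref{sec:results} lists the results, after the necessary definitions and a review of earlier work.

\section{Preliminaries}

\paragraph{Matrix notation.}
The input points are the rows of $A\in\R^{n\times d}$. The singular values of $A$ are $\sigma_1\ge\sigma_2\ge\dots$, continued by zeros, and $A^{(m)}$ is the projection of $A$ on its first $m$ right singular vectors. For a matrix $G$, let $\Top_j(G)$ be the sum of its $j$ largest squared singular values. Logarithms are natural. The notations $O(\cdot)$, $\Omega(\cdot)$ and $\lesssim$ hide absolute constants only, and $\eps\in(0,1)$ throughout.

\paragraph{Shapes and distances.}
A \emph{$j$-shape} is a non-empty closed subset $C$ of a $j$-dimensional linear subspace. We write $\dist^2(A,C)$ for the sum of the squared distances of the rows of $A$ to $C$, and $\dist_w^2(A,C)$ for the sum with weights $w$.

\paragraph{Gaussian width and VC-dimension.}
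For bounded $T\subseteq\R^s$ let $\gw(T)=\E\sup_{t\in T}|\ip{\xi}{t}|$, where $\xi$ is a standard Gaussian vector. The \emph{pseudo-dimension} of $T$ is the maximum over $y\in\R^s$ of the VC-dimension of the sets $\{a:t_a\ge y_a\}$, $t\in T$. We use the following known facts; see \cite{Tal14} for the first three.
\begin{enumerate}
\item[(F1)] If $T_1,\dots,T_N$ consist of vectors of norm at most $\varrho$, then $\gw(\bigcup_iT_i)\le\max_i\gw(T_i)+\varrho\sqrt{2\log N}$.
\item[(F2)] (Sudakov.) $T$ splits into $\exp(O(\gw(T-T)^2/\varrho^2))$ parts of diameter at most $\varrho$.
\item[(F3)] (Talagrand.) There are sets $T_h\subseteq T$, $h\ge0$, with $|T_h|\le2^{2^h}$ and $\sum_h2^{h/2}\dist(t,T_h)\lesssim\gw(T)$ for all $t\in T$. Conversely, any sets $T_h\subseteq\R^s$ with $\log|T_h|\lesssim2^h$ give $\gw(T-T)\lesssim\operatorname{diam}T+\sup_{t\in T}\sum_h2^{h/2}\dist(t,T_h)$.
\item[(F4)] (Haussler \cite{Hau95}.) If $T\subseteq[0,U]^s$ has pseudo-dimension at most $V\ge1$ and $\eta\in(0,1]$, then $T$ splits into $(2/\eta)^{O(V)}$ parts of diameter at most $\eta U\sqrt s$.
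\item[(F5)] (Banaszczyk \cite{Ban98}.) For vectors $v_a$ of norm at most $2$ and bounded $T$, there are signs $\chi_a$ with $\sup_{t\in T}|\ip{\sum_a\chi_av_a}{t}|\lesssim\gw(T)$.
\end{enumerate}
For integer vectors, the squared distance bounds the number of differing entries, so (F4) also gives nets in Hamming distance. With $\exp(2^h)$ parts, (F4) gives diameter $e_h\lesssim U\sqrt s\exp(-\Omega(2^h/V))$. Consequently,
\begin{equation}\label{eq:sum}
\sum_{h\ge0}2^{h/2}\min(\varrho,e_h)\lesssim\varrho\sqrt{V\log(2+U\sqrt s/\varrho)}.
\end{equation}

\subsection{Clustering Problems}

Given a family $\CC$ of shapes, the \emph{$\CC$-clustering problem} asks for a $C\in\CC$ that minimizes $\dist^2(A,C)$. In \emph{affine $j$-subspace $k$-clustering}, or projective clustering, $\CC$ consists of the unions of at most $k$ affine $j$-subspaces. These are $k(j+1)$-shapes. The cases $j=0$ and $j=1$ are $k$-means and $k$-line means.

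The \emph{sensitivity} of a row $a$ is the supremum of $\dist^2(a,C)/\dist^2(A,C)$ over the $C\in\CC$ of positive cost \cite{LS10,FL11}. We let $\tilde\sigma_a>0$ be upper bounds on the sensitivities, with sum $\Sen\ge1$. In every dimension, one can take $\Sen=O(k)$ for $k$-means and $\Sen=k^{O(k)}\log^2n$ for $k$-line means. For projective clustering of integer points of norm at most $M\ge4$, one can take $\Sen=(\log Mn)^{h(j,k)}$. See \cite{VX12a,VX12b} and \cite[Sections 6 and 8]{FSS}. Here and later, $h(j,k)$ denotes some function of $j$ and $k$.

\subsection{Coresets and Reductions}

\begin{definition}
Let $B$ be a matrix with $d$ columns, $w$ a vector of non-negative row weights, and $\Delta\in\R$. Consider the condition
\[
(1-\eps)\dist^2(A,C)\le\dist^2_w(B,C)+\Delta\le(1+\eps)\dist^2(A,C).
\]
If it holds for all $C\in\CC$ and $\Delta\ge0$, then $(B,\Delta,w)$ is an \emph{$\eps$-coreset}; its size is the number of rows of $B$. If it holds for all $j$-shapes and $B$ has rank at most $m$, then $(B,\Delta,w)$ is a \emph{$(j,\eps)$-reduction of dimension $m$}. A reduction \emph{preserves assignments} if $B$ has $n$ rows and all $Z\in\R^{n\times d}$ of rank at most $j$ satisfy
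\begin{equation}\label{eq:assign}
(1-\eps)\|A-Z\|_F^2\le\sum_iw_i\|B_{i*}-Z_{i*}\|^2+\Delta\le(1+\eps)\|A-Z\|_F^2.
\end{equation}
\end{definition}

Minimizing over the $Z$ with rows in $C$ shows that \eqref{eq:assign} implies the condition for shapes. It also covers problems in which a point need not go to its nearest center.

The additive constant was introduced in \cite{FSS}, together with reductions of dimension $\lceil8j/\eps^2\rceil-1$. Cohen et al.\ \cite{CEMMP15} showed that $\lceil j/\eps\rceil$ dimensions preserve the costs of rank-$j$ projections. This includes the costs of $k$-means partitions, but not the costs of arbitrary centers or shapes. Sohler and Woodruff \cite{SW18} extended the reduction to other powers of the distance.

For $k$-means, coresets of size $\tilde O(\min\{k^{3/2}\eps^{-2},k\eps^{-4}\})$ exist \cite{CLSSS22,HLW24}, and $\Omega(k/\eps^2)$ points are necessary \cite{CLSS22}. The upper bound is tight up to powers of $\log k$ and $\log(1/\eps)$ \cite{HLW24,HHLX26,PSS26}. The sizes stated in \cite{FSS} are $\tilde O(k^{O(k)}\eps^{-4}\log^2n)$ for $k$-line means and $(\log Mn)^{h(j,k)}/\eps^2$ for projective clustering. Tukan et al.\ \cite{TWZBF22} improved the dependence on $j$ and $k$. For $j\ge1$ and $k\ge2$, all bounds in high dimension that we know multiply a power of $1/\eps$ by a function of $n$ or $M$.

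\subsection{Our results and the closest earlier work}\label{sec:results}

We obtain the following results.
\begin{itemize}
\item For $\eps\le1/\sqrt2$ there is a reduction of dimension $\lceil j/\eps^2\rceil-j$. This is optimal among reductions that preserve assignments. Among all reductions it is optimal up to replacing $j$ by $j-1$ (Theorems~\ref{thm:instance} and~\ref{thm:dim}).
\item Dimension $\lceil j/\eps^2\rceil-1$ can be maintained in a stream and under arbitrary merges, with no dependence on $n$ (Theorem~\ref{thm:merge}).
\item Let $V\ge j^2$ bound the VC-dimension of a family of $j$-shapes in dimension $2j+1$. In every dimension, the family has coresets of size $O(\Sen V\log(2\Sen)/\eps^2)$ and of size
\[
O(j^2/\eps^2)+(2\Sen V)^{O(V)}
\]
(Theorems~\ref{thm:sample} and~\ref{thm:general}). The route of \cite{FSS} requires the VC-dimension in dimension $\Theta(j/\eps^2)$.
\item For $k\ge2$, affine $j$-subspace $k$-clustering has coresets of size
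\[
O(k(j+1)\log k/\eps^2)+(2\Sen)^{(k(j+1))^{O(1)}}
\]
(Theorem~\ref{thm:proj}).
\item The terms $j^2/\eps^2$ and $k(j+1)\log k/\eps^2$ are optimal (Theorem~\ref{thm:lower}).
\end{itemize}
Our coresets are weighted subsets of the input with $\Delta=0$. For $k$-means, the result is consistent with \cite{HHLX26,PSS26}, because those lower bounds lose powers of $\log(1/\eps)$. The two additive bounds are existence results. We do not claim that their second terms are optimal, so they determine the coreset size only when $\eps$ is small enough for the first term to dominate. For fixed $j$ and $k$, an inverse polylogarithmic $\eps$ suffices.

Several of our tools come from earlier work. The merge step is the Frequent Directions step \cite{Lib13,GLPW16}. Chaining was brought to clustering coresets in \cite{CLSS22}, and Lemma~\ref{lem:rotate} is related to Maurer's contraction inequality \cite{Mau16}. Repeated halving is a standard use of discrepancy \cite{MWW93}. The rate in Lemma~\ref{lem:min} is the one that Cohen-Addad, Lattanzi and Schwiegelshohn \cite{CLS25} obtained for learning $k$-means. We need a version with varying offsets, and prove it by chaining mutual information \cite{AAV18} with a decomposition in the spirit of \cite{Eld20}. The lower bounds use centers of equal norm, as in \cite{CLSS22}.

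\section{Sharp Dimensionality Reduction for $j$-Shapes}

We compare the true cost with its estimate by completing a square. For matrices $A,B,Z$ of equal size, let
\[
F(Z)=\|A-Z\|_F^2,\qquad\hat F(Z)=\|B-Z\|_F^2+\|A\|_F^2-\|B\|_F^2.
\]

\begin{lemma}\label{lem:square}
We have $|F(Z)-\hat F(Z)|\le\eps\hat F(Z)$ for all $Z$ of rank at most $j$ if and only if both matrices $G_\pm=B\pm(A-B)/\eps$ satisfy $\Top_j(G_\pm)\le\|A\|_F^2$. In this case \eqref{eq:assign} holds with $w_i=1-\eps^2$ and $\Delta=(1-\eps^2)(\|A\|_F^2-\|B\|_F^2)$.
\end{lemma}
\begin{proof}
Since $F-\hat F=-2\ip{A-B}{Z}$, we have
\[
\hat F\pm(F-\hat F)/\eps=\|A\|_F^2-\|G_\pm\|_F^2+\|G_\pm-Z\|_F^2.
\]
By the Eckart--Young theorem, the minimum over $Z$ is $\|A\|_F^2-\Top_j(G_\pm)$. This proves the equivalence. Finally, $(1-\eps)\hat F\le F\le(1+\eps)\hat F$ is the same as $(1-\eps)F\le(1-\eps^2)\hat F\le(1+\eps)F$.
\end{proof}

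The lemma loses nothing, and so it gives the best dimension for each individual input.

\begin{theorem}[Optimal reduction for every input]\label{thm:instance}
Let $j\le m<\min\{n,d\}$. The following are equivalent.
\begin{enumerate}
\item[(a)] $A$ has a $(j,\eps)$-reduction of dimension $m$ that preserves assignments.
\item[(b)] $A^{(m)}$, with weights $1-\eps^2$ and $\Delta=(1-\eps^2)\|A-A^{(m)}\|_F^2$, is such a reduction.
\item[(c)] For $t=0,\dots,j$ we have $\sum_{i\le j-t}\sigma_i^2+\eps^{-2}\sum_{m<i\le m+t}\sigma_i^2\le\|A\|_F^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $B=A^{(m)}$, the singular values of $G_\pm$ are $\sigma_1,\dots,\sigma_m$ and $\sigma_{m+1}/\eps,\sigma_{m+2}/\eps,\dots$. Thus (c) implies (b) by Lemma~\ref{lem:square}, and clearly (b) implies (a).

Assume (a), and let $P$ project on an $m$-dimensional subspace that contains the reduced points. The matrix $Z$ and its reflection $Z'=Z(2P-I)$ receive the same estimate. Hence $|F(Z)-F(Z')|\le\eps(F(Z)+F(Z'))$. If $\hat F$ is formed with $B=AP$, then $F(Z)+F(Z')=2\hat F(Z)$, so $|F-\hat F|\le\eps\hat F$. Put $N=A-AP$. By Lemma~\ref{lem:square}, the matrix
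\[
G_+G_+^T=AA^T+(\eps^{-2}-1)NN^T
\]
has trace at most $\|A\|_F^2$ on every $j$-dimensional subspace.

It suffices to treat $t\le n-m$. Let $E_i$ be the span of the first $i$ left singular vectors of $A$, and let $\tau=\sum_{m<i\le m+t}\sigma_i^2$. On every $t$-dimensional subspace of $E_{m+t}$, the trace of $AA^T$ is at least $\tau$. Choose such a subspace $E'$ orthogonal to the columns of $AP$. Choose a $j$-dimensional $E$ with $E'+E_{j-t}\subseteq E\subseteq E_{m+t}$. On $E$, the trace of $AA^T$ is at least $\sum_{i\le j-t}\sigma_i^2+\tau$. The trace of $NN^T$ on $E$ is at least $\tau$, because $N^T$ and $A^T$ agree on $E'$. This gives (c).
\end{proof}

\begin{theorem}[Sharp dimensionality reduction]\label{thm:dim}
Let $\eps\le1/\sqrt2$ and $m\ge j/\eps^2-j$. Then for every $A$ and every $j$-shape $C$,
\[
\Big|(1-\eps^2)\big(\dist^2(A^{(m)},C)+\|A-A^{(m)}\|_F^2\big)-\dist^2(A,C)\Big|\le\eps\dist^2(A,C),
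\]
and this reduction preserves assignments. Conversely, if every input has a $(j,\eps)$-reduction of dimension $m$, then $m\ge(j-1)/\eps^2-(j-1)$. If these reductions preserve assignments, then $m\ge j/\eps^2-j$.
\end{theorem}
\begin{proof}
Since $\eps^{-2}-1\ge1$, we have $m\ge j$ and $m-j+t\ge(\eps^{-2}-1)t$ for $0\le t\le j$. Therefore
\[
(\eps^{-2}-1)\sum_{m<i\le m+t}\sigma_i^2\le\sum_{j-t<i\le m}\sigma_i^2,
\]
which implies (c). If $m\ge\min\{n,d\}$, then $A^{(m)}=A$ and there is nothing to prove.

For the last claim take $A=I_{m+j}$. Let $P$ project on a $j$-dimensional subspace orthogonal to the reduced points, and let $t=\sqrt{(m+j)/j}$. The matrices $Z=\pm tP$ receive the same estimate, and their costs are $2(m+j)(1\mp1/t)$. Hence $\eps\ge1/t$, which is the claim.

For shapes, we spend one dimension on enforcing the assignment. Let $j\ge2$, $D=m+j-1$ and $t=\sqrt{D/(j-1)}$. The input points are $(Ti,e_i)\in\R\times\R^D$ for $i\le D$, where $T=1+t$. Some $(j-1)$-dimensional subspace of $\{0\}\times\R^D$ is orthogonal to the reduced points; let $P$ project on it. The $j$-shapes $C_\pm=\{(Ti,\pm tPe_i):i\le D\}$ receive the same estimate. The $i$th point of $C_\pm$ is nearest to the $i$th input point, so the costs are $2D(1\mp1/t)$. Again $\eps\ge1/t$.
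\end{proof}

\subsection{Streams and Merges}

Truncating repeatedly accumulates error. We avoid this by shrinking the singular values as in Frequent Directions, while recording how the sketch arises from the input. A \emph{summary} of $A$ consists of $Q\in\R^{n\times m}$, the matrix $S=Q^TA$, and the number $\|A\|_F^2$. A single point has the summary with $Q=(1,0,\dots,0)$.

\begin{algorithm}[ht]
\caption{\textsc{Merge-Summaries}$((Q_1,S_1),(Q_2,S_2))$}\label{alg:merge}
Let $Q$ be block diagonal with blocks $Q_1,Q_2$, and let $S$ be $S_1$ on top of $S_2$\;
Compute the singular values $s_i$ and the left singular vectors $x_i$ of $S$\;
Let $T$ have columns $(1-s_{m+1}^2/s_i^2)^{1/2}x_i$ for $i\le m$, with a zero column if $s_i=0$\;
\Return $(QT,T^TS)$ and the sum of the two stored numbers\;
\end{algorithm}

\begin{theorem}[Mergeable reduction]\label{thm:merge}
Let $m=\lceil j/\eps^2\rceil-1$, and let $(Q,S)$ result from any tree of calls to Algorithm~\ref{alg:merge} on the rows of $A$. Then $B=QS$, with $w$ and $\Delta$ as in Lemma~\ref{lem:square}, is a $(j,\eps)$-reduction that preserves assignments.
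\end{theorem}
\begin{proof}
By induction, $\|Q\|_2\le1$ and $S=Q^TA$. The matrix $E=A^TA-S^TS$ is a sum with one positive semidefinite term per merge, and that term has eigenvalues $\min(s_i^2,s_{m+1}^2)$. Hence $(m+1)\|E\|_2\le\tr E$.

Put $K=QQ^T$, so that $B=KA$ and $0\preceq K\preceq I$. By convexity of the square, $(K\pm(I-K)/\eps)^2\preceq K+(I-K)/\eps^2$. So $G_\pm^TG_\pm\preceq S^TS+E/\eps^2$, and
\[
\Top_j(G_\pm)\le\|S\|_F^2+j\|E\|_2/\eps^2\le\|S\|_F^2+\tr E=\|A\|_F^2.
\]
Now apply Lemma~\ref{lem:square}.
\end{proof}

\section{Coresets for $\CC$-Clustering Problems}\label{sec:general}

Let $\CC$ be a family of $j$-shapes in $\R^d$, $d\ge2j+1$, that is closed under rotations and reflections. Consider the ranges $\{i:w_i\dist^2(p_i,C)\ge r\}$ of a weighted list of points, where the points and the shapes $C\in\CC$ lie in a fixed subspace of dimension $2j+1$. Let $V\ge j^2$ bound the VC-dimension of all these range spaces.

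We split the input at rank $j$, rather than at rank $j/\eps^2$, and keep the residual. A shape then has two kinds of parameters. Its position relative to the first $j$ singular vectors is controlled by $V$. Its orientation in the residual space has many degrees of freedom, but small Gaussian width.

\subsection{Normalizing the Costs}

Let $L_0$ be spanned by the first $j$ right singular vectors. Write each row as $a=b_a+r_a$ with $b_a\in L_0$ and $r_a\perp L_0$. Then $\Phi=\sum_a\|r_a\|^2$ is at most $\dist^2(A,C)$ for all $C\in\CC$. Define
\[
\pi_a=\frac{\tilde\sigma_a}{2\Sen}+\frac{\|r_a\|^2}{2\Phi},\qquad\hat r_a=\frac{r_a}{\sqrt{2\pi_a\Phi}},\qquad U=34\Sen.
\]
If $\Phi=0$, take $\pi_a=\tilde\sigma_a/\Sen$ and $\hat r_a=0$. Then $\pi$ is a probability distribution and $\|\hat r_a\|\le1$. Every weighted subset preserves the shapes of cost zero, so we ignore those. For the others, put $\lambda=1/\dist^2(A,C)$ and
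\[
f^C_a=\lambda\dist^2(a,C)/\pi_a,\qquad g^C_a=\lambda\dist^2(b_a,C)/\pi_a,\qquad u^C_a=2\lfloor g^C_a\rfloor+18.
\]
We have $\sum_a\pi_af^C_a=1$ and $f_a^C\le2\Sen$. Moreover $\sqrt{\lambda/\pi_a}\,r_a=\alpha\hat r_a$ with $\alpha=\sqrt{2\lambda\Phi}\le\sqrt2$. Thus the square roots of $f^C_a$ and $g^C_a$ differ by at most $\sqrt2$.

An \emph{$s$-list} is a list $X$ of at most $s$ rows, possibly with repetitions, such that $\sum_{a\in X}f^C_a\le2s$ for all $C$. From $f^C_a\le2g^C_a+4$ and $g^C_a\le2f^C_a+4$ we get
\begin{equation}\label{eq:caps}
f^C_a\le u^C_a\le U,\qquad\sum_{a\in X}u^C_a\le34s\quad\text{for every $s$-list }X.
\end{equation}

\subsection{Rotating the Shape}

\begin{lemma}\label{lem:rotate}
Let $X$ be any list of at most $s$ rows, let $u\in[1,U]^X$, and let $F_u=\{\min(f^C,u):C\in\CC\}\subseteq\R^X$. For $\varrho>0$ put $K=V\log(2+U\sqrt s/\varrho)$.
\begin{enumerate}
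\item[(i)] Every $T\subseteq F_u$ of diameter at most $\varrho$ has $\gw(T-T)\lesssim j\sqrt{\sum_au_a}+\varrho\sqrt K$.
\item[(ii)] $F_u$ splits into $\exp(O(j^2\sum_au_a/\varrho^2+K))$ parts of diameter at most $\varrho$.
\item[(iii)] The vectors $u^C$ have pseudo-dimension at most $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a $d\times j$ matrix a \emph{frame} if its columns are orthonormal and orthogonal to $L_0$. Every $C$ can be written as $C(W)=\{c_1+Wc_2:(c_1,c_2)\in C_0\}$ with a frame $W=W_C$ and a set $C_0\subseteq L_0\times\R^j$. We keep $C_0$ and $\lambda=1/\dist^2(A,C)$ fixed, let $W$ vary, and define
\[
t(C,W)_a=\min\{u_a,\ \lambda\dist^2(a,C(W))/\pi_a\}.
\]
The distance from $a$ to $C(W)$ is the distance from the point
\[
\big(b_a,\ W^Tr_a,\ (\|r_a\|^2-\|W^Tr_a\|^2)^{1/2}\big)
\]
to $C_0\times\{0\}$ in a space of dimension $2j+1$. So for fixed $W$, the vectors $t(C,W)$ have pseudo-dimension at most $V$. Using the points $(b_a,0,0)$, the same holds for the $g^C$, and hence for the $u^C$. This proves (iii).

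Next we claim that
\begin{equation}\label{eq:lip}
|t(C,W)_a-t(C,W')_a|\le7\sqrt{u_a}\,\|(W-W')^T\hat r_a\|.
\end{equation}
Suppose that $t(C,W)_a<t(C,W')_a$, and let $c_1+Wc_2$ be the point of $C(W)$ nearest to $a$. Then $\|c_2\|\le\dist(a,C(W))+\|r_a\|$, so $\sqrt{\lambda/\pi_a}\,\|c_2\|\le\sqrt{u_a}+\sqrt2$. Replacing $W$ by $W'$ changes the squared distance to this point by $2\ip{(W-W')^Tr_a}{c_2}$. Since $2\sqrt2(\sqrt{u_a}+\sqrt2)\le7\sqrt{u_a}$, the claim follows.

With independent standard Gaussian vectors $\xi_a\in\R^j$, the width of the set of arrays $(\sqrt{u_a}W^T\hat r_a)_a$ is at most
\[
\sqrt j\ \E\Big\|\sum_a\sqrt{u_a}\,\hat r_a\xi_a^T\Big\|_F\le j\sqrt{\textstyle\sum_au_a}.
\]
Apply (F3) to this set. For each frame $W$ of level $h$, use (F4) to choose $\exp(2^h)$ vectors that approximate all $t(C,W)$ within $e_h$. Also add one element of $T$ to each level. By \eqref{eq:lip}, the distance from $t(C,W_C)\in T$ to level $h$ is at most $\min(\varrho,e_h)$ plus seven times the distance from the array of $W_C$ to level $h$. Now (F3) and \eqref{eq:sum} give (i). For (ii), cover the arrays within $\varrho/28$ by (F2), and apply (F4) with accuracy $\varrho/4$ to each frame of the cover.
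\end{proof}

A first consequence is that sensitivity sampling never sees more than $2j+1$ dimensions.

\begin{theorem}[Sampling]\label{thm:sample}
Draw $s=O(\Sen V\log(2\Sen)/\eps^2)$ rows independently from $\pi$, with a sufficiently large constant, and give each the weight $1/(s\pi_a)$. The result is an $\eps$-coreset with probability at least $9/10$.
\end{theorem}
\begin{proof}
Let $X$ be the sample and $Y=\sup_C|\frac1s\sum_{a\in X}f^C_a-1|$. On $X$ we have $\|f^C\|^2\le Us(1+Y)$. By symmetrization, $\E Y\lesssim\frac1s\E\gw(\{f^C\})$. Apply Lemma~\ref{lem:rotate}(i) with $u\equiv U$ and $\varrho=2\sqrt{Us(1+Y)}$. This gives $\E Y\lesssim\sqrt{(1+\E Y)UV\log(U)/s}$, so $\E Y\le\eps/10$. Markov's inequality completes the proof.
\end{proof}

\subsection{Halving}

The factor $\Sen$ enters the last proof twice, through the caps $u$ and through the radius $\varrho$. To remove the first occurrence, we approximate $u^C$ on all but a few points. To remove the second, we choose signs that are balanced on a net of the cost vectors. The next lemma takes care of the exceptional points.

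\begin{lemma}\label{lem:exc}
Let $|X|\le s$ and $H\subseteq[-K,K]^X$. Suppose that the restriction of $H$ to any $E\subseteq X$ has width at most $K\sqrt{|E|}$. Suppose also that each vector of $H$ is supported in a member of a family of VC-dimension at most $D\ge1$, whose members have size at most $\zeta s$, where $\zeta\le1$. Then $\gw(H)\lesssim K\sqrt{\zeta sD\log(2/\zeta)}$.
\end{lemma}
\begin{proof}
By (F4), each member $E$ has approximations $E_i$ at Hamming distance at most $4^{-i}\zeta s$, taken from nets of size $\exp(O(D(i+\log(2/\zeta))))$. We take $E_0=\emptyset$. The indicator of $E$ is the finite sum $\sum_i(1_{E_{i+1}\setminus E_i}-1_{E_i\setminus E_{i+1}})$, and the sets in its $i$th term have size at most $2\cdot4^{-i}\zeta s$. By (F1), this term contributes $O(K2^{-i}\sqrt{\zeta sD(i+\log(2/\zeta))})$ to the width. Sum over $i$.
\end{proof}

\begin{lemma}\label{lem:halve}
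Let $1\le\Psi\le D$. Suppose that for every $\zeta\in(0,1)$, every $s\ge1/\zeta$ and every $s$-list $X$, the shapes can be divided into at most $(UD/\zeta)^D$ classes. Suppose that within each class there are vectors $\hat f^C\in[0,U]^X$ with the following properties.
\begin{enumerate}
\item[(a)] $\hat f^C$ and $f^C$ agree outside a set $E(C)$ of size at most $D\zeta s$. The sets $E(C)$ have VC-dimension at most $D$.
\item[(b)] Restricted to any $E\subseteq X$, both $\{f^C\}$ and $\{\hat f^C\}$ have width at most $UD\sqrt{|E|}$.
\item[(c)] For every $\eta\in(0,1]$, the set $\{\hat f^C\}$ splits into at most $\exp(\Psi/\eta^2+D\log(U/\eta))$ parts $T$ of diameter at most $\eta\sqrt s$, with $\gw(T-T)\le\sqrt{\Psi s}+\eta\sqrt{sD\log(U/\eta)}$.
\end{enumerate}
Then some weighted subset of $O(\Psi/\eps^2)+(UD)^{O(D)}$ rows is an $\eps$-coreset.
\end{lemma}
\begin{proof}
Choose $\zeta=(UD)^{-6}$ and $\eta^2=\Psi/(D\log(UD))$, and consider an $s$-list with $s\ge1/\zeta$. By Lemma~\ref{lem:exc} in each class and (F1) across the classes, the differences $f^C-\hat f^C$ have width $O(UD^2\sqrt{\zeta s\log(UD)})=O(\sqrt s)$.

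All classes together have at most $N=(UD)^{O(D)}$ parts $T$. Pick $z_T\in T$ in each part, and let $T(C)$ be the part of $C$. By (c) and (F1), the vectors $f^C-z_{T(C)}$ have width
\[
O\big(\sqrt s+\sqrt{\Psi s}+\eta\sqrt{sD\log(UD)}\big)=O(\sqrt{\Psi s}).
\]
We apply (F5) to the vectors $v_a=\big(e_a,\,(z_{T,a}/(U\sqrt N))_T\big)$, which have norm at most $\sqrt2$. As test vectors we use $\big(f^C-z_{T(C)},\,U\sqrt N e_{T(C)}\big)$. They have width $O(\sqrt{\Psi s}+UN)$, and their inner products with $v_a$ are $f^C_a$. So if also $s\ge U^2N^2$, there are signs with
\[
\Big|\sum_{a\in X}\chi_af^C_a\Big|\lesssim\sqrt{\Psi s}\qquad\text{for all }C.
\]
Keep the smaller sign class and replace $s$ by $s/2$. Every estimate $\frac1s\sum_{a\in X}f^C_a$ changes by $O(\sqrt{\Psi/s})$.

Start with $\lfloor\pi_as\rfloor$ copies of each row $a$, where $s$ is so large that all estimates lie in $[1-\eps/2,1]$. Halve as long as $s$ exceeds a large constant times $\Psi/\eps^2+U^2N^2+1/\zeta$. The changes form a geometric series of sum at most $\eps/2$. Hence all estimates stay in $[1-\eps,1+\eps]$, and in particular each list is an $s$-list. The last list, with weights $1/(s\pi_a)$, is the coreset.
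\end{proof}

\begin{theorem}[Coreset for $\CC$-clustering]\label{thm:general}
Every $A$ has an $\eps$-coreset for $\CC$ that is a weighted subset of size
\[
O(j^2/\eps^2)+(2\Sen V)^{O(V)}.
\]
\end{theorem}
\begin{proof}
We verify the assumptions of Lemma~\ref{lem:halve} with $\Psi=O(j^2)$ and $D=O(V)$. By Lemma~\ref{lem:rotate}(iii) and (F4), the shapes fall into $(U/\zeta)^{O(V)}$ classes within which the vectors $u^C$ differ in at most $\zeta s$ entries. In each class, let $\tilde u$ be one of these vectors, and put
\[
\hat f^C=\min(f^C,\tilde u),\qquad E(C)=\{a:u^C_a>\tilde u_a\}.
\]
Property (a) follows from \eqref{eq:caps} and Lemma~\ref{lem:rotate}(iii). Property (b) is Lemma~\ref{lem:rotate}(i) for the list $E$ and $\varrho=U\sqrt{|E|}$, which also bounds the norms of the vectors. Property (c) follows from parts (i) and (ii) with $\varrho=\eta\sqrt s$, since $\sum_a\tilde u_a\le34s$.
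\end{proof}

\section{Coresets for Affine $j$-Subspace $k$-Clustering}

For projective clustering, Theorem~\ref{thm:general} gives the leading term $k^2(j+1)^2/\eps^2$. To do better, we use that each cost is a minimum of $k$ functions that are linear in suitable parameters.

\subsection{The Width of a Minimum}

\begin{lemma}\label{lem:min}
Let $k\ge2$. Fix vectors $x_{a,\nu}$ for $a\in X$ and $\nu\le k$, put $\Xi^2=\sum_a\max_\nu\|x_{a,\nu}\|^2$, and fix a $1$-Lipschitz function $\phi$. Let $T$ be a set of diameter at most $\varrho$ whose elements have the form
\[
t_a=\phi\big(\min_\nu(\beta_{a,\nu}+\ip{x_{a,\nu}}{\theta})\big),\qquad\|\theta\|\le R.
\]
Suppose that for each $h\ge0$ the arrays $\beta$ that occur split into $\exp(2^h)$ parts of diameter at most $e_h$. Then
\[
\gw(T-T)\lesssim\varrho+R\,\Xi\sqrt{\log k}+\sum_h2^{h/2}\min(\varrho,e_h).
\]
\end{lemma}
\begin{proof}
We may assume that $T$ is finite, with one pair $(\theta,\beta)$ for each element. Let $t$ be the random element that maximizes $\ip\xi t$, so that $\gw(T-T)=2\E\ip\xi t$. We discard elements of probability zero. Let $\ell_a$ be an index $\nu$ that attains the minimum in $t_a$.

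Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $\Sigma=\sum_{a,\nu}x_{a,\nu}x_{a,\nu}^T$, continued by zeros. Let $\Pi_i$ project on the eigenvectors with index in $[2^i,2^{i+1})$, and let $R_i^2=\E\|\Pi_i\theta\|^2$. Then
\begin{equation}\label{eq:spec}
\sum_iR_i^2\le R^2,\qquad\sum_i2^i\lambda_{2^i}\le2\tr\Sigma\le2k\Xi^2.
\end{equation}

\emph{Step 1: a sequence of partitions.} We refine a partition of $T$ in rounds $h=0,1,\dots$. In round $h$ we first reveal the part that contains $\beta$. For each $i\le h$ with $R_i>0$, we also reveal the coordinates of $\Pi_i\theta$, rounded to multiples of $2^{i/2-h}R_i$. These are at most $2^i$ integers whose squares have expected sum $O(2^i4^{h-i})$, so their entropy is $O(2^i(h-i+1))$. The total entropy revealed is $O(2^h)$.

Then we repeatedly split one cell in two. We always choose the split with the largest ratio between the decrease of $\E\|\theta-\E[\theta\mid\text{cell}]\|^2$ and the increase of the entropy. We stop when the splits have added entropy at least $2^h$. Let $\tau_h$ be the smallest ratio used, and let $\GG_h$ be the partition just before that split. If all cells become singletons earlier, let $\GG_h$ be that partition and $\tau_h=0$.

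The partitions $\GG_h$ are nested, have entropy $O(2^h)$, and eventually consist of singletons. Round $h$ decreases the variance by at least $2^h\tau_h$, so $\sum_h2^h\tau_h\le R^2$.

Let $S$ be a cell of $\GG_h$, and let $E\subset S$ have conditional probability $p$. Splitting off $E$ would decrease the variance by $\Pr(S)\frac p{1-p}\|\E[\theta\mid E]-\E[\theta\mid S]\|^2$. It would increase the entropy by at most $\Pr(S)\,p\log(e/p)$. Therefore
\[
\|\E[\theta\mid E]-\E[\theta\mid S]\|^2\le\tau_h\log(e/p).
\]
Put $\delta_h=\E[\theta\mid\GG_{h+1}]-\E[\theta\mid\GG_h]$. If $\tau_h=0$, then $\delta_h=0$. Otherwise, take $E=\{\ip v{\delta_h}\ge y\}$ for a unit vector $v$ and $y>0$, which gives $p\le e^{1-y^2/\tau_h}$. Integrating both tails yields
\begin{equation}\label{eq:subg}
\E\big[\exp(\ip v{\delta_h}^2/(2\tau_h))\mid\GG_h\big]\le1+2e\le e^2.
\end{equation}

\emph{Step 2: one increment.} We bound $(\sum_a\E\ip{x_{a,\ell_a}}{\delta_h}^2)^{1/2}$. Let $L=\lceil\log_2k\rceil$, and let $y_{a,\nu,h}=\sum_{|i-h|<L}\Pi_ix_{a,\nu}$. Put $m_a=\max_\nu\|x_{a,\nu}\|$. Let $I_{a,h}$ be the mutual information of $\ell_a$ and $\GG_{h+1}$ given $\GG_h$. For fixed $\nu$, \eqref{eq:subg} and Jensen's inequality show that
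\[
\exp\Big(\frac{\ip{y_{a,\nu,h}}{\delta_h}^2}{2\tau_hm_a^2}-\frac{2\|y_{a,\nu,h}\|^2}{m_a^2}\Big)
\]
has expectation at most $1$ given $\GG_h$. The variational formula for relative entropy then gives
\[
\sum_a\E\ip{y_{a,\ell_a,h}}{\delta_h}^2\le4\tau_hY_h^2,\qquad Y_h^2=\sum_a\big(\E\|y_{a,\ell_a,h}\|^2+m_a^2I_{a,h}\big).
\]
Each $\Pi_i$ occurs for fewer than $2L$ values of $h$, and $\sum_hI_{a,h}\le\log k$ by the chain rule. Hence $\sum_hY_h^2\lesssim\Xi^2\log k$.

For the other blocks we use $\sum_a\ip{x_{a,\ell_a}}v^2\le v^T\Sigma v$. The rounding ensures $\|\Pi_i\delta_h\|\le2^{i-h}R_i$ for $i\le h$. So the quantity in question is at most
\[
B_h=2\sqrt{\tau_h}\,Y_h+\big(\lambda_{2^{h+L}}\E\|\delta_h\|^2\big)^{1/2}+\sum_{i\le h-L}\sqrt{\lambda_{2^i}}\,2^{i-h}R_i.
\]
We have $\sum_h\E\|\delta_h\|^2\le R^2$ and $\sum_{h\ge i+L}2^{i-h/2}\lesssim2^{(i-L)/2}$. Three applications of the Cauchy--Schwarz inequality, together with \eqref{eq:spec}, give
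\begin{equation}\label{eq:B}
\sum_h2^{h/2}B_h\lesssim R\,\Xi\sqrt{\log k}+2^{-L/2}R\sqrt{k\Xi^2}\lesssim R\,\Xi\sqrt{\log k}.
\end{equation}

\emph{Step 3: chaining.} Let $D_h^2=\E\|t-\E[t\mid\GG_h]\|^2$, where $\GG_{-1}$ is trivial. Every event $S$ satisfies $\|\E[\xi\mid S]\|^2\le2\log(1/\Pr S)$, so $\E\|\E[\xi\mid\GG_{h+1}]\|^2\lesssim2^h$. Consequently,
\[
\E\ip\xi t=\sum_{h\ge-1}\E\big\langle\E[\xi\mid\GG_{h+1}],\ \E[t\mid\GG_{h+1}]-\E[t\mid\GG_h]\big\rangle\lesssim\varrho+\sum_{h\ge0}2^{h/2}D_h.
\]
Let $t'$ be an independent copy of $t$ given $\GG_h$, and mark its parameters by primes. Evaluating each minimum at the minimizing index of the other gives
\[
|t_a-t_a'|\le\max_\nu|\beta_{a,\nu}-\beta'_{a,\nu}|+|\ip{x_{a,\ell_a}}{\theta-\theta'}|+|\ip{x_{a,\ell'_a}}{\theta-\theta'}|.
\]
Here $\theta-\theta'=\sum_{q\ge h}(\delta_q-\delta'_q)$. The bound $B_q$ also holds with $\delta_q'$ in place of $\delta_q$, because $\ell_a$ is independent of $\delta'_q$ given the $\GG_q$-cell of $t'$. Therefore $D_h\le\min(\varrho,e_h)+4\sum_{q\ge h}B_q$. Exchanging the order of summation and using \eqref{eq:B} completes the proof.
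\end{proof}

\subsection{Linearizing the Distances}

\begin{theorem}[Coreset for projective clustering]\label{thm:proj}
Let $k\ge2$, $j\ge0$, $J=k(j+1)$ and $d\ge2J+1$. Every $A\in\R^{n\times d}$ has an $\eps$-coreset for affine $j$-subspace $k$-clustering that is a weighted subset of size
\[
O\big(k(j+1)\log k/\eps^2\big)+(2\Sen)^{J^{O(1)}}.
\]
The second term is at most $2^{k^{O(1)}}$ for $k$-means, $(2+\log n)^{k^{O(1)}}$ for $k$-line means, and $(\log Mn)^{h(j,k)}$ for integer points of norm at most $M\ge4$.
\end{theorem}

The three special cases hold for every $d$, since we may append zero coordinates.

\begin{proof}
We use Section~\ref{sec:general} with $J$ in place of $j$. We have $V=J^{O(1)}$, because the squared distance to an affine subspace is a quadratic polynomial, and $k$-fold intersections and unions increase the VC-dimension by a factor $O(k\log k)$ \cite{BEHW89}. We verify the assumptions of Lemma~\ref{lem:halve} with $\Psi=O(J\log k)$ and $D=J^{O(1)}$.

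\emph{The costs.} Let $C=L_1\cup\dots\cup L_k$, and let $P_\nu$ project on the direction space of $L_\nu$. Put $\hat b_a=(b_a,1)/\sqrt{\pi_a}\in\R^{J+1}$. The difference between $b_a$ and its projection on $L_\nu$, multiplied by $\sqrt{\lambda/\pi_a}$, is a linear function $M_\nu\hat b_a$. Let $G_\nu$ be $M_\nu$ followed by the projection on $L_0^\perp$. Its image lies in the projection of the linear span of $L_\nu$, so $G_\nu$ has rank at most $j+1$. With $g_{a,\nu}=\|M_\nu\hat b_a\|^2$, we have $g^C_a=\min_\nu g_{a,\nu}$ and
\begin{equation}\label{eq:lin}
f^C_a=\min_\nu\big(g_{a,\nu}+2\alpha\ip{\hat r_a}{G_\nu\hat b_a}-\alpha^2\ip{\hat r_a}{P_\nu\hat r_a}+\alpha^2\|\hat r_a\|^2\big).
\end{equation}
If $\nu$ attains this minimum, then $\sqrt{g_{a,\nu}}\le\sqrt{g_a^C}+2\sqrt2$, and so $g_{a,\nu}<u^C_a$. Since $g_{a,\nu}$ is linear in $\hat b_a\hat b_a^T$, the vectors $(g_{a,\nu})_a$ have pseudo-dimension $O(J^2)$.

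\emph{The classes.} First fix $\tilde u$ as in the proof of Theorem~\ref{thm:general}. Put $y_a=\hat b_a/\sqrt{\tilde u_a}$ and $S_\nu(C)=\{a:g_{a,\nu}<\tilde u_a\}$. On this set $\|G_\nu y_a\|\le1$. By (F4), we can subdivide into $(2/\zeta)^{O(kJ^2)}$ classes, in each of which every $S_\nu(C)$ is within Hamming distance $\zeta s$ of a fixed set $\tilde S_\nu$.

A finite set of vectors contains a basis of its span in which all its members have coordinates in $[-1,1]$; a basis of maximum volume will do. Remove such a basis from $\{y_a:a\in\tilde S_\nu\}$. Do this $\lfloor\zeta s\rfloor+1$ times, or until nothing is left, and call the remaining set $S'_\nu$. If $S'_\nu$ is not empty, then for each $C$ in the class one of the removed bases lies entirely in $S_\nu(C)$. Hence $\|G_\nu y_a\|\le J+1$ for all $a\in S'_\nu$.

Take one more such basis of $S_\nu'$ as a coordinate system, and restrict $G_\nu$ to its span. In these coordinates $\|y_a\|^2\le J+1$ for $a\in S'_\nu$, and the entries of $G_\nu^TG_\nu$ are at most $(J+1)^2$ in absolute value. Round them to multiples of $\frac12(J+1)^{-2}$ and add $I/(2J+2)$. The result is the square of a positive definite matrix $H_\nu$ with
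\[
G_\nu^TG_\nu\preceq H_\nu^2\preceq G_\nu^TG_\nu+I/(J+1).
\]
We subdivide once more, according to the $J^{O(kJ^2)}$ choices of $H_1,\dots,H_k$. Then the set $S''_\nu=\{a\in S'_\nu:\|H_\nu y_a\|^2\le2\}$ is fixed in each class, and it contains $S'_\nu\cap S_\nu(C)$. The matrix $G_\nu H_\nu^{-1}$ has spectral norm at most $1$ and rank at most $j+1$.

\emph{The vectors $\hat f^C$.} Let $\theta$ consist of the $k$ blocks $(2\alpha G_\nu H_\nu^{-1},\,-\alpha^2P_\nu,\,\alpha^2)$. Then $\|\theta\|^2\le12J$. For $a\in S''_\nu$, let $\beta_{a,\nu}=\min(g_{a,\nu},U)$, and let $x_{a,\nu}$ be
\[
\big(\sqrt{\tilde u_a}\,\hat r_a(H_\nu y_a)^T,\ \hat r_a\hat r_a^T,\ \|\hat r_a\|^2\big)
\]
in block $\nu$ and zero elsewhere. For $a\notin S_\nu''$, let $\beta_{a,\nu}=U$ and $x_{a,\nu}=0$. The $x_{a,\nu}$ depend only on the class, and $\|x_{a,\nu}\|^2\le3\tilde u_a$. Define $\hat f^C_a$ as $\min_\nu(\beta_{a,\nu}+\ip{x_{a,\nu}}\theta)$, clipped to $[0,U]$.

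For (a), let $E(C)$ be the union of $\{a:u^C_a>\tilde u_a\}$, the sets $S_\nu(C)\triangle\tilde S_\nu$ and the removed bases. It has size $O(kJ\zeta s)$, and these sets have VC-dimension $J^{O(1)}$. For $a\notin E(C)$, we have $a\in S''_\nu$ if and only if $g_{a,\nu}<\tilde u_a$. For these $\nu$, the term $\beta_{a,\nu}+\ip{x_{a,\nu}}\theta$ equals the term in \eqref{eq:lin}, and the minimizing $\nu$ is among them. The other terms equal $U$. Thus $\hat f^C_a=f^C_a$.

By (F4), applied for each $\nu$, the arrays $\beta$ satisfy \eqref{eq:sum} with $J^{O(1)}$ in place of $V$. So Lemma~\ref{lem:min}, applied to the list $E$, gives (b) for $\hat f^C$. For $f^C$, (b) follows from Lemma~\ref{lem:rotate} as before.

On the whole list, $R^2\Xi^2=O(Js)$ by \eqref{eq:caps}. Lemma~\ref{lem:min} therefore gives the width bound in (c) for every part of diameter at most $\eta\sqrt s$. To obtain the parts, first cover the arrays $\beta$ within $\eta\sqrt s/4$ by $(U/\eta)^{J^{O(1)}}$ fixed arrays. For a fixed array, Lemma~\ref{lem:min} applies with $e_h=0$ and $\varrho=2R\,\Xi$, and gives width $O(\sqrt{sJ\log k})$. By (F2), $\exp(O(J\log k/\eta^2))$ parts of diameter $\eta\sqrt s/2$ suffice for each array. This proves (c).
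\end{proof}

\section{Lower Bounds for the Coreset Size}

If all centers have the same norm, the cost of a point is determined by its largest inner product with a center. For a finite set $\VV$ in the unit ball, which we call a \emph{test}, let $h_\VV(p)=\max_{v\in\VV}\ip pv$. We view weighted point sets as measures. The \emph{error} of a test on $\mu,\mu'$ is $|\int h_\VV\,d(\mu-\mu')|$.

\begin{lemma}\label{lem:hard}
There is a constant $c_0>0$ with the following property. Let $R,L,g$ be integers with $1\le L\le c_0R$ and $g\ge L$. Let $\mu$ be the uniform distribution on the points $e_i+e'_l$ for $i\le Rg$ and $l\le L$, where the $e_i$ and $e_l'$ are orthonormal. Let $\mu'$ have at most $c_0RLg$ points and satisfy $\int\|p\|\,d\mu'\le20$. Then some test has error at least $c_0/\sqrt g$, has at most $(R+2^L)/c_0$ vectors, and spans at most $R+L$ dimensions.
\end{lemma}
\begin{proof}
Suppose not, and put $\gamma=1/\sqrt{5g}$. For a point $p$, let $y$ be its coordinates along the $e_i$ and $z$ those along the $e'_l$. Let $l(p)$ index a largest entry of $z$ in absolute value, and let $z'$ be $z$ without this entry. The tests $\{\gamma\sum_l\pm e'_l\}$ and $\{\pm\gamma e'_l\}$ measure $\gamma\|z\|_1$ and $\gamma\|z\|_\infty$. These agree on $\mu$, so $\int\|z'\|_1\,d\mu'\le5c_0$.

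Let $H$ be a large integer constant. Call $i$ \emph{heavy} for $p$ if $y_i^2>\|y\|^2/H$. Call a pair $(i,l)$ \emph{used} if some $p$ in $\mu'$ has $l(p)=l$ and $i$ is heavy for $p$. For $c_0\le1/(2H)$, at most half of the pairs are used. Let $S_i$ be the set of $l$ for which $(i,l)$ is not used.

Divide the indices $i$ into at most $R+2^L$ groups of size at most $g$ on which $S_i$ is constant. Split each group into $H$ classes by an independent uniform choice for each index. There are $K\le H(R+2^L)$ classes $c$. Write $c(i)$ for the class of $i$, and $S_c$ for the set of the group of $c$. Draw independent signs $\chi_i$ and independent uniform vectors $\omega_c\in\{\pm R^{-1/2}\}^R$. Define
\[
v_c=\sum_i\chi_i\ip{\omega_{c(i)}}{\omega_c}\,e_i,\qquad v'_c=\sum_{l\in S_c}e'_l.
\]
These vectors span at most $R+L$ dimensions.

We bound their norms. Let $n_c\le g$ be the class sizes, and let $Z=\sum_{b\ne c}n_b\ip{\omega_b}{\omega_c}^2$. Given the classes and $\omega_c$, the variables $\sqrt R\ip{\omega_b}{\omega_c}$ are independent and $1$-subgaussian. Hence $\E\exp(RZ/(4g))\le e^{R/2}$, and $\Pr[Z>3g]\le e^{-R/4}$. For small $c_0$, all $c$ therefore satisfy $\|v_c\|^2\le4g$ with probability at least $3/4$.

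Next fix $p$ in $\mu'$, and put $q_c=\sum_{c(i)=c}\chi_iy_i$. Then $\E\|q\|^2=\|y\|^2$ and
\[
\ip p{v_c}=q_c+\sum_{b\ne c}q_b\ip{\omega_b}{\omega_c}.
\]
The groups whose set contains $l(p)$ have no index that is heavy for $p$. Summing over their classes gives $\E\sum_cq_c^4\le4\|y\|^4/H$. Given $q$, the sum over $b$ is subgaussian with variance parameter $\|q\|^2/R$. So $m(p)=\max_{c:\,l(p)\in S_c}|\ip p{v_c}|$, taken to be zero if there is no such $c$, satisfies
\[
\E\,m(p)\le\big((4/H)^{1/4}+\sqrt{2\log(2K)/R}\big)\|y\|\le\|p\|/320,
\]
if we first choose $H$ large and then $c_0$ small. By Markov's inequality, we can fix the random choices so that $\int m\,d\mu'\le1/8$ and all $\|v_c\|^2\le4g$.

Let $\VV$ consist of all $\pm\gamma v_c$ and $\gamma v'_c$. Let $\VV^+$ consist of $\VV$ and all $\gamma(\pm v_c+v'_c)$. Both are tests with at most $5K$ vectors. Consider the gain $(h_{\VV^+}-h_\VV)/\gamma\ge0$. It equals $1$ at $e_i+e'_l$ whenever $(i,l)$ is not used, so its integral under $\mu$ is at least $1/2$. At a point $p$ of $\mu'$, compare $\pm v_c+v_c'$ with $v'_c$ if $l(p)\in S_c$, and with $\pm v_c$ otherwise. This shows that the gain is at most $m(p)+\|z'\|_1$. Hence $1/2\le1/8+10c_0$, which is false for small $c_0$.
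\end{proof}

For small parameters we use a simpler instance, the uniform distribution on $e_1,\dots,e_{2g}$. If $\mu'$ has at most $g$ points, the vectors of $\R^{2g}$ orthogonal to them form a subspace of dimension at least $g$. A vertex $v$ of its intersection with $[-1,1]^{2g}$ has at least $g$ entries $\pm1$, so $\|v\|_1/\|v\|\ge\sqrt g$. The test $\{\pm v/\|v\|\}$ then has error at least $1/(2\sqrt g)$.

\begin{theorem}[Optimality of the leading terms]\label{thm:lower}
There is a constant $c>0$ such that the following holds, for coresets with arbitrary points.
\begin{enumerate}
\item[(i)] Let $j\ge1$ and $\eps\le c/\sqrt j$. For the family of $j$-shapes with at most $2^j$ points, some input needs $\eps$-coresets of size $\Omega(j^2/\eps^2)$.
\item[(ii)] Let $k\ge2$, $j\ge0$ and $\eps\le c/\sqrt{\log k}$. For affine $j$-subspace $k$-clustering, some input needs $\eps$-coresets of size $\Omega(k(j+1)\log k/\eps^2)$. It consists of integer points, and $n$ and $M$ are polynomial in $k$, $j+1$ and $1/\eps$.
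\end{enumerate}
\end{theorem}

In (i), $\Sen$ and $V$ are bounded in terms of $j$. So in both cases the additive terms of the upper bounds are of lower order as $\eps\to0$.

\begin{proof}
We let $g=\lfloor c_1/\eps^2\rfloor$ for a small constant $c_1$. We take $d$ so large that a coreset below the claimed size leaves enough directions orthogonal to all input and coreset points. Let $e_0$ be such a direction. For $v$ in a test, put $\bar v=v+\sqrt{1-\|v\|^2}\,e_0$. The squared distance from an input or coreset point $p$ to $\{\bar v:v\in\VV\}$ is then $\|p\|^2+1-2h_\VV(p)$.

(i) The input is $\mu$, up to a common scaling of the weights. Each of these shapes costs at most $6$ on $\mu$. Comparing it with the shape $\{e_0\}$ shows that its test has error at most $6\eps$. Since $\Delta\ge0$, the shape $\{e_0\}$ also gives $\int\|p\|\,d\mu'\le3$. For large $j$, apply Lemma~\ref{lem:hard} with $R=\lfloor j/3\rfloor$ and $L=\lfloor c_0R\rfloor$. For bounded $j$, use the simpler instance.

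(ii) For large $k$, take $\mu$ from Lemma~\ref{lem:hard} with $R=\lfloor c_0k/2\rfloor$ and $L=\lfloor\log_2R\rfloor$. For bounded $k$, take the simpler instance. In both cases the tests have at most $k$ vectors, and they rule out sets $\mu'$ with fewer than some $N_0=\Omega(k\log k/\eps^2)$ points. For $j=0$ we conclude as in (i).

For $j\ge1$, write points as $(y,x)$ with $y\in\R^j$. Put $T=\lceil j^3/\eps\rceil$, let $o_0=0$, and let $o_t$ be $T$ times the $t$th unit vector of $\R^j$. The input has one copy of $\mu$ above each of $o_0,\dots,o_j$. Assign each coreset point to its nearest $o_t$, and let $\rho=\|y-o_t\|$. Let $\mu_t'$ consist of the $x$-parts of the points assigned to $o_t$.

We first show that $\rho$ is small. For $t\ge1$, consider the union of the point $(o_t,e_0)$ and the affine subspace $\{(y,e_0):y_t=0\}$. We extend both to dimension $j$ along unused directions. The squared distance from $(y,x)$ to this shape is $1+\|x\|^2+\min(\|y-o_t\|,|y_t|)^2$, and the input costs at most $3(j+1)$. For every $y$, the minimum is at least $\rho/\sqrt j$ for some $t$. Hence the coreset satisfies
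\begin{equation}\label{eq:local}
\sum w\,(1+\|x\|^2)\le6(j+1),\qquad\sum w\,\rho^2\le6j^2(j+1).
\end{equation}

Now take any tests $\VV_t=\{v_{t,1},\dots,v_{t,k}\}$ for $t=0,\dots,j$. Let $L_\nu$ be the affine subspace through the points $(o_t,\bar v_{t,\nu})$. It is the graph of an affine map with Lipschitz constant at most $\kappa=2\sqrt j/T$. So a point assigned to $o_t$ has squared distance
\[
\|x\|^2+1-2h_{\VV_t}(x)\pm O\big(\kappa(1+\|x\|^2+\rho^2)\big)
\]
to $L_1\cup\dots\cup L_k$. By \eqref{eq:local}, the error terms add up to $O(\eps(j+1))$. Comparing with the choice $\VV_t=\{0\}$ for all $t$ gives
\[
\Big|\sum_t\int h_{\VV_t}\,d(\mu-\mu'_t)\Big|\lesssim\eps(j+1).
\]
The tests can be chosen independently for each $t$, and $\{0\}$ is a test. Treating positive and negative terms separately, we see that the largest errors of the $\mu_t'$ sum to $O(\eps(j+1))$.

Suppose that the coreset has fewer than $(j+1)N_0/4$ points. By Markov's inequality and \eqref{eq:local}, some $\mu'_t$ has fewer than $N_0$ points, satisfies $\int\|x\|\,d\mu'_t\le12$, and has error $O(\eps)$ on all tests with at most $k$ vectors. For small $c_1$ this is impossible.
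\end{proof}

\end{document}
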